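# Quasi-polynomial sensitivity of Loschmidt echoes in dipolar systems of spins 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the high-temperature Loschmidt echo of the total magnetization is not exponentially sensitive to small perturbations in three-dimensional dipolar systems of spins 1/2. For any two-spin couplings bounded by $1/r^d$ in $d$ dimensions, time-reversal errors are amplified during time $\tau$ by at most $\exp(C\ln^2\tau)$, uniformly in the number of spins. A driven system attains this growth with a smaller constant, so the bound is optimal. The shortest scrambling time over a distance $R$ is therefore $\exp[\Theta(\sqrt{\ln R})]$, whereas the best previous lower bound was $\ln R/\ln\ln R$. We also exclude exponential sensitivity for couplings $1/r^\alpha$ with any $\alpha\ge0.85\,d$. The summability threshold $\alpha=d$ is thus not the threshold for fast scrambling.

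---

How accurately the motion of many particles can be reversed is one of the oldest questions of statistical physics. In a chaotic classical system errors grow exponentially, so the reversible time interval increases only logarithmically with the accuracy of the reversal. For quantum systems the question can be put to experiment, because nuclear magnetic resonance (NMR) allows one to change the sign of the dipolar interaction in a macroscopic solid [1,2].

Fine, Elsayed, Kropf and de Wijn [3] argued that the magnetization echo of spins 1/2 with nearest-neighbor interactions has only power-law sensitivity to perturbations. For short-range interactions this now follows from bounds on out-of-time-order correlators of extensive observables, first $t^{3d}$ [4] and recently the optimal $t^d$ [5]. Reference [3] also predicted power-law sensitivity for dipolar solids such as CaF$_2$. There the couplings decay as $1/r^\alpha$ with $\alpha=d=3$ and are not absolutely summable, so these bounds do not apply.

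The dipolar case has remained open. A Lyapunov exponent has been extracted from solid-state NMR data [6]. Stochastic models [7,8], related to long-range epidemics [9,10], instead predict growth as $\exp(\mathrm{const}\cdot\ln^2t)$. Rigorous algebraic light cones at infinite temperature are known only for $\alpha>d$ [11–14]. For $\alpha\le d$, the strongest results we know of are those of Shou, Le, Upadhyaya, Mooney and Gorshkov [14]. They bound the time needed by a local operator to spread over a distance $R$ from below by $\ln R/\ln\ln R$ at $\alpha=d$, and by $(\ln R)^{\alpha/d}$ for $3d/4<\alpha<d$. Both bounds still allow faster-than-exponential growth.

In this paper, we first prove that the law predicted in Refs. [7,8] is an upper bound for every Hamiltonian with $\alpha=d$, and that this bound is optimal. We then show that exponential sensitivity remains impossible in a range of exponents below $d$. Complete proofs are given in the Supplementary material.

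We consider spins 1/2 on an arbitrary finite set $\Lambda\subset\mathbb Z^d$, governed by

$$
H(t)=\sum_i\mathbf h_i(t)\cdot\boldsymbol\sigma_i+\sum_{i<j}\sum_{a,b}J^{ab}_{ij}(t)\,\sigma_i^a\sigma_j^b,\qquad |J_{ij}^{ab}(t)|\le r_{ij}^{-\alpha}. \tag{1}
$$

Here $\sigma_i^a$ are Pauli matrices and $r_{ij}$ is the distance in the maximum norm. The coefficients are real and piecewise continuous in time, and the fields $\mathbf h_i$ are arbitrary. After a change of the time unit, $\alpha=d=3$ covers dipolar spins under any radio-frequency driving, in any arrangement with a minimal spacing. Periodic lattices are also covered, since folding a torus into a box stretches distances at most twofold. Below, $C$ and $c$ are positive constants that depend only on $d$, $\alpha$ and the exponents chosen in a statement.

In the echo, a state weakly polarized along $M_x=\frac12\sum_i\sigma_i^x$ evolves under $H$ for time $\tau$. It receives a kick $e^{-i\delta W_0}$ and then evolves under $-H(\tau-s)+\delta W(s)$ for $0\le s\le\tau$. The operators $W_0$ and $W(s)$ are *unit perturbations*, meaning that they have the form (1) with $|\mathbf h_i|\le1$. They include the random rotations and fields of Ref. [3], as well as systematic pulse errors and imperfectly reversed couplings. If $U_E$ is the total propagator, the recovered fraction of the magnetization in linear response is

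$$
F(\tau)=\mathrm{Tr}\{M_xU_EM_xU_E^\dagger\}/\mathrm{Tr}\{M_x^2\}. \tag{2}
$$

We use the norm $\|Y\|^2=2^{-|\Lambda|}\mathrm{Tr}\,Y^\dagger Y$, and call an operator $A=\sum_i\mathbf a_i\cdot\boldsymbol\sigma_i$ with real coefficients *linear*. We define the amplification factor

$$
G(t)=\sup\frac{\|[W,UAU^\dagger]\|}{\|A\|}. \tag{3}
$$

The supremum runs over all $\Lambda$, all unit perturbations $W$, all linear $A$, and all propagators $U$ generated by (1) in time at most $t$. This factor controls the echo (Sec. A):

$$
1-F(\tau)\le\tfrac12\,\delta^2(1+\tau)^2\,G(\tau)^2. \tag{4}
$$

*Dipolar interactions —* Our main result is that, for $\alpha=d$ and all $t\ge0$,

$$
G(t)\le\exp\left[C\ln^2(t+2)\right]. \tag{5}
$$

Hence $1-F(\tau)\le\delta^2\exp[C\ln^2(\tau+2)]$ for every $\delta$ and every system size. No positive Lyapunov exponent exists, even if the limits $|\Lambda|\to\infty$ and $\delta\to0$ are taken before $\tau\to\infty$.

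The proof combines two estimates. The first says that low sensitivity implies locality. An operator reaches a distant spin only by failing to commute with the field acting on that spin. This field is itself a linear operator, so the commutator is controlled by $G$. As a result, the amplitude of $UAU^\dagger$ beyond a distance $R$ is at most $G(t)R^{-d/2}$, up to powers of $t$ and $\ln R$. The operator thus occupies a volume of about $G(t)^2$.

The second estimate says that locality implies low sensitivity at twice the time. For linear $W$, we evolve $A$ forward and $W$ backward, each for time $t$. At infinite temperature, a linear operator in a volume $V$ has typical value $\sqrt V$. The commutator is therefore of the order of the square root of the occupied volume, which is again $G(t)$.

Doubling the time thus multiplies $G$ by a power of $t$, whereas exponential growth would square it. After $\log_2t$ doublings, one arrives at Eq. (5). A separate argument removes logarithms of the system size.

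The bound is optimal. For $\alpha=d$ and every sufficiently large $\tau$, we construct a time-dependent Hamiltonian (1), on arbitrarily large lattices, such that

$$
1-\overline{F(\tau)}\ge c\min\left\{1,\ \delta^2e^{c\ln^2\tau}\right\}\qquad\text{for all }0<\delta\le1. \tag{6}
$$

The only perturbation here is that of Ref. [3]. At the moment of reversal, the spins are rotated around the $z$-axis by independent angles uniformly distributed in $[-\delta,\delta]$. The bar denotes the average over these angles.

The same proofs determine the light cone. Following Ref. [14], let $t_*(R)$ be the infimum of the times at which some Hamiltonian (1) achieves $\|[UO_iU^\dagger,O_j]\|\ge1/2$. Here $O_i$ and $O_j$ are Hermitian single-site operators of operator norm at most one, and $r_{ij}\ge R$. For $\alpha=d$ and large $R$,

$$
e^{c\sqrt{\ln R}}\le t_*(R)\le e^{C\sqrt{\ln R}}. \tag{7}
$$

*Other interaction ranges —* For $\alpha>d$, the two estimates extend the power law of Ref. [3] to all summable power-law couplings:

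$$
G(t)\le C(t+1)^\mu\qquad\text{for any }\ \mu>\frac{d\,(2\alpha-d+2)}{4(\alpha-d)}. \tag{8}
$$

For $3d/4<\alpha<d$, we bound the quantum growth of operators by that of a classical epidemic. With $\eta_0=\log_2\frac{4d}{4\alpha-d}<1$, we obtain

$$
G(t)\le e^{C(t+1)^\zeta},\quad t_*(R)\ge c(\ln R)^{1/\zeta}\qquad\text{whenever }\ 0<\frac1\zeta<\frac\alpha d+\frac{1-\eta_0}{2\eta_0}, \tag{9}
$$

the second bound holding for large $R$. This improves the exponent $\alpha/d$ of Ref. [14] throughout the range. The right-hand side of the condition increases with $\alpha$ and exceeds $1.02$ at $\alpha=0.85d$. From that value on, one can take $\zeta<1$, which excludes both exponential sensitivity and logarithmic scrambling times.

To summarize, dipolar systems of spins 1/2 are not exponentially sensitive to time-reversal errors, and the largest amplification compatible with $1/r^d$ couplings is $\exp[\Theta(\ln^2\tau)]$. Our extremal example is driven. It does not decide whether the static dipolar Hamiltonian attains this law, as predicted in Ref. [8], or follows a power law, as predicted in Ref. [3]. We do not claim that the exponents in Eqs. (8) and (9) are optimal. The stochastic models suggest that growth remains subexponential for all $\alpha>d/2$.

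---

# Supplementary material

## A. Preliminaries

### 1. Norms

We set $\kappa=\alpha-d/2$ and $\|Y\|_p=(2^{-|\Lambda|}\mathrm{Tr}|Y|^p)^{1/p}$. These norms are unitarily invariant, obey Hölder's inequality, and are log-convex in $1/p$. The map $\Pi_X$ deletes all Pauli strings whose support is not contained in $X$. It is an average of unitary conjugations, so it increases none of the norms.

We use the hypercontractive inequality [15]: if $Y$ is Hermitian and each of its strings acts on at most $k$ spins, then

$$
\|Y\|_p\le(p-1)^{k/2}\|Y\|,\qquad p\ge2. \tag{S1}
$$

Pauli strings are orthonormal. Hence, if each string occurs in at most $n$ of the operators $Y_l$, then $\|\sum_lY_l\|^2\le n\sum_l\|Y_l\|^2$. We call this the *overlap bound*.

Suppose that $Y_l$ is supported in $X_l$, that no site belongs to more than $n$ of the sets $X_l$, and that $W$ has the form (1). Every string in $[W,Y_l]$ has at least one site in $X_l$ and at most one site outside it. A given string therefore occurs for at most $2n$ values of $l$, and

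$$
\Big\|\sum_l[W,Y_l]\Big\|^2\le2n\sum_l\|[W,Y_l]\|^2. \tag{S2}
$$

### 2. Derivation of Eq. (4)

Unitarity gives $1-F=\|U_EM_xU_E^\dagger-M_x\|^2/(2\|M_x\|^2)$. Let $Y(s)$ be the forward evolution of $M_x$. The kick changes $Y(\tau)$ by at most $\delta\|[W_0,Y(\tau)]\|$. By Duhamel's formula, the imperfect backward evolution adds an error of at most $\delta\int_0^\tau\|[W(s),Y(\tau-s)]\|\,ds$. The sum does not exceed $\delta(1+\tau)G(\tau)\|M_x\|$.

### 3. Currents between supports

We treat operator growth as a quantum walk, as in Refs. [11,13]. Let $A$ be linear and $Y(s)=U(s)AU(s)^\dagger$. We write $Y=\sum_SY_S$, where $Y_S$ contains the strings with support exactly $S$. Since $Y$ is traceless, $Y_\emptyset=0$. For a function $f$ of the support, we define

$$
y_S=\|Y_S\|,\qquad\langle f\rangle=\sum_Sf(S)\,y_S^2,\qquad\Delta_jf(S)=f(S\cup j)-f(S).
$$

Commutators with single-spin terms preserve the support. A nonzero commutator of a string with $\sigma_i^a\sigma_j^b$ adds or removes exactly one site.

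We write the couplings involving $j$ as $\sum_a\sigma_j^aB_j^a$, where the local fields $B_j^a$ are linear operators on the other spins. For $j\notin S$, the component of $[H,Y_S]$ with support $S\cup j$ is $\sum_a\sigma_j^a[B_j^a,Y_S]$. Its norm is

$$
g_j(S)=\Big(\sum_a\|[B_j^a,Y_S]\|^2\Big)^{1/2}\le C\,y_S\sum_{i\in S}r_{ij}^{-\alpha}. \tag{S3}
$$

If the bonds are divided into classes, $g_j(S)$ is at most the sum of the corresponding quantities for the classes.

The map $[H,\cdot\,]$ is self-adjoint, so the current of weight between $S$ and $S\cup j$ is at most $2g_j(S)y_{S\cup j}$ in magnitude. For any $f$ with $\Delta_jf\ge0$, possibly time-dependent, this gives

$$
\frac{d\langle f\rangle}{ds}\le\langle\partial_sf\rangle+2\sum_S\sum_{j\notin S}\Delta_jf(S)\,g_j(S)\,y_{S\cup j}. \tag{S4}
$$

We also define $\mathcal NY=\sum_S|S|\,Y_S$. For $\alpha>d/2$, any $Y$, and any unit perturbation $W$,

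$$
\|[W,Y]\|\le C\|\mathcal N^{3/2}Y\|. \tag{S5}
$$

Indeed, the single-spin terms contribute at most $2\|\mathcal NY\|$. On operators with $|S|=n$, the part of the commutator that adds a site has squared norm at most $(n+1)\sum_{S,j}g_j(S)^2\le Cn^3\sum_Sy_S^2$, with $g_j$ defined from $W$. The part that removes a site is its adjoint. Within each part, different $n$ give orthogonal results.

## B. Upper bounds

In Secs. B1–B3 we assume $\alpha\ge d$ and fix $\Lambda$. Let $G_\Lambda(t)$ be the supremum (3) with $U$ and $A$ acting on $\Lambda$, while $W$ may act on any larger set. Let $\Phi_\Lambda(t)$ be the same supremum restricted to linear $W$. Both functions are finite and nondecreasing, and $\Phi_\Lambda\ge1$.

### 1. Low sensitivity implies locality

Let $A$ be linear and supported in $X$, and let $X_R$ be the set of sites within distance $R\ge1$ of $X$. We show that, for any evolution of duration at most $t$,

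$$
\|(1-\Pi_{X_R})UAU^\dagger\|\le C(t+1)^{1+\kappa}\Big(\frac{\ln2R}{R}\Big)^{\kappa}\Phi_\Lambda(t)\,\|A\|. \tag{S6}
$$

Put $\ell=\ln2R$ and $v=C_0\ell$, with $C_0$ fixed below. Put $r=R/(1+2\kappa\ell+vt)$. We apply Eq. (S4) to

$$
f(S)=\frac{x(S)}{1+x(S)},\qquad x(S)=\sum_{i\in S}w_i,\qquad w_i=\exp\Big[\frac{\mathrm{dist}(i,X)}r-vs-2\kappa\ell\Big].
$$

Initially, $\langle f\rangle\le R^{-2\kappa}\|A\|^2$. For $s\le t$, we have $f(S)\ge1/2$ whenever $S\not\subset X_R$. Writing $x=x(S)$ and $x'=x+w_j$, we have

$$
\partial_sf=-\frac{vx}{(1+x)^2},\qquad\Delta_jf(S)=\frac{w_j}{(1+x)(1+x')}.
$$

*Bonds with $r_{ij}\le r$.* If such a bond connects $i\in S$ to $j$, then $w_j\le ew_i\le ex$. Therefore $\Delta_jf(S)$ is bounded both by $Cw_i/(1+x)^2$ and by $Cw_i/(1+x')^2$. We insert Eq. (S3) and $2y_Sy_{S\cup j}\le y_S^2+y_{S\cup j}^2$ into Eq. (S4), using the first bound with $y_S^2$ and the second with $y_{S\cup j}^2$. Since $\sum_{j:\,r_{ij}\le r}r_{ij}^{-\alpha}\le C\ell$, these bonds contribute at most $C\ell\langle x/(1+x)^2\rangle$. For large enough $C_0$, this is cancelled by $\langle\partial_sf\rangle$.

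*Bonds with $r_{ij}>r$.* We have $\Delta_jf\le1$ and $\sum_{j\in S}\Delta_jf(S\setminus j)\le f(S)$. By the Cauchy–Schwarz inequality, these bonds contribute at most $2\Gamma\langle f\rangle^{1/2}$, where

$$
\Gamma^2=\sum_{j,a}\|[B_j^{a,>r},Y]\|^2
$$

and $B_j^{a,>r}$ is the field produced by spins farther than $r$ from $j$.

We divide this field into shells $\rho<r_{ij}\le2\rho$ with $\rho=r,2r,4r,\dots$, and denote the parts by $B_j^{a,\rho}$. Shells with $\rho<1/2$ are empty. For each remaining $\rho$, the sites $j$ can be given $C\rho^d$ colors so that shells around sites of the same color are disjoint. With independent random signs,

$$
\sum_{j\in\text{color}}\|[B_j^{a,\rho},Y]\|^2=\mathbb E\,\Big\|\Big[\sum_{j\in\text{color}}\pm B_j^{a,\rho},\,Y\Big]\Big\|^2\le3\rho^{-2\alpha}\Phi_\Lambda(t)^2\|A\|^2,
$$

because the signed sum is a linear operator with fields of magnitude at most $\sqrt3\rho^{-\alpha}$. Summing over colors, and then over shells by the triangle inequality, gives $\Gamma\le Cr^{-\kappa}\Phi_\Lambda(t)\|A\|$.

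Altogether, $d\langle f\rangle^{1/2}/ds\le\Gamma$. At the final time, $\langle f\rangle^{1/2}\le[R^{-\kappa}+Ctr^{-\kappa}\Phi_\Lambda(t)]\|A\|$. Since $1/r\le C(t+1)\ell/R$, Eq. (S6) follows.

### 2. Locality implies low sensitivity at twice the time

Let $\Lambda\subset[0,2^K)^d$ with $K\ge1$, and define

$$
\epsilon_k=\min\left\{1,\ (t+1)^{1+\kappa}(k+1)^\kappa\,2^{-\kappa k}\,\Phi_\Lambda(t)\right\}.
$$

We show that

$$
\max\{\Phi_\Lambda(2t),\,G_\Lambda(t)\}\le C\sum_{k=0}^K(k+1)\,2^{kd/2}\,\epsilon_k. \tag{S7}
$$

Hölder's inequality on blocks of a single size was used for short-range interactions in Ref. [5]. Here we need blocks of all sizes.

Let $\mathcal D_k$ be the partition into dyadic cubes of side $2^k$. For $X\in\mathcal D_k$, let $X^+$ be the concentric cube of three times the side, and let $A_X$ be the part of $A$ in $X$. For a propagator $U$ of duration at most $t$, we define

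$$
P_X(A)=\Pi_{X^+}(UA_XU^\dagger),\qquad Q_X(A)=\sum_{X'\in\mathcal D_{k-1},\,X'\subset X}P_{X'}(A),\qquad D_X=P_X-Q_X,
$$

with $Q_X=0$ for $k=0$. All three operators are supported in $X^+$. The sums $A^{[k]}=\sum_{X\in\mathcal D_k}P_X(A)$ run from $A^{[-1]}=0$ to $A^{[K]}=UAU^\dagger$.

By Eq. (S1), each of the three operators has $p$-norm at most $C\sqrt p\,\|A_X\|$. Applying Eq. (S6) to $X$ and to its $2^d$ subcubes gives $\|D_X(A)\|\le C\epsilon_k\|A_X\|$. For $k=0$, this holds because $\epsilon_0=1$.

We choose $p=4(k+1)$ and $1/q=1/2-1/p$. Since $\epsilon_k\ge2^{-\kappa k}$, log-convexity gives

$$
\|D_X(A)\|_q\le\|D_X(A)\|^{1-4/p}\,\|D_X(A)\|_4^{4/p}\le C\epsilon_k\|A_X\|.
$$

Hence, for any operator $O$,

$$
\|[O,D_X(A)]\|\le C\epsilon_k\,\|O\|_p\,\|A_X\|. \tag{S8}
$$

*Bound on $G_\Lambda(t)$.* Only the terms of $W$ that touch $X^+$ contribute to $[W,D_X(A)]$. Their sum has norm at most $C2^{kd/2}$, and so has $p$-norm at most $Cp\,2^{kd/2}$ by Eq. (S1). Equations (S2) and (S8) give

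$$
\|[W,A^{[k]}-A^{[k-1]}]\|\le C(k+1)2^{kd/2}\epsilon_k\|A\|,
$$

and we sum over $k$.

*Bound on $\Phi_\Lambda(2t)$.* Let $Z$ be a linear unit perturbation. We write the propagator as $U_2U_1$, each factor having duration at most $t$. The quantity to be bounded is $\|[U_2^\dagger ZU_2,\,U_1AU_1^\dagger]\|$. The operator $U_2^\dagger$ is also generated by a Hamiltonian (1). We can therefore decompose $A$ using $U_1$, and $Z$ using $U_2^\dagger$. Telescoping gives

$$
[Z^{[K]},A^{[K]}]=\sum_{k=0}^K\ \sum_{X,X'\in\mathcal D_k}\Big\{[P_{X'}(Z),D_X(A)]+[D_{X'}(Z),Q_X(A)]\Big\}.
$$

Since $\|Z_{X'}\|\le2^{kd/2}$, Eq. (S8) bounds each commutator by $C\sqrt p\,2^{kd/2}\epsilon_k\|A_X\|$.

The commutators vanish unless $X^+$ meets $X'^+$, which leaves at most $5^d$ cubes $X'$ for each $X$. They are traceless and supported in the cube concentric with $X$ of seven times its side. At each $k$, a given string thus occurs in a bounded number of terms. The overlap bound and $\sum_X\|A_X\|^2=\|A\|^2$ complete the proof of Eq. (S7).

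### 3. Solution of the recursion

For $\alpha>d$, we choose $\theta$ with $d/(2\kappa)<\theta<1$ and use $\min(1,z)\le z^\theta$. The sum in Eq. (S7) then converges uniformly in $K$, and is at most $C[(t+1)^{1+\kappa}\Phi_\Lambda(t)]^\theta$. Since $\Phi_\Lambda(t)\le\Phi_\Lambda(2t)<\infty$, both $\Phi_\Lambda(t)$ and $G_\Lambda(t)$ are at most $C(t+1)^{(1+\kappa)\theta/(1-\theta)}$. Taking $\theta$ close to $d/(2\kappa)$ proves Eq. (8).

For $\alpha=d$, we have $\kappa=d/2$, and the powers of $2^k$ cancel:

$$
\max\{\Phi_\Lambda(2t),\,G_\Lambda(t)\}\le CK^{2+\kappa}(t+1)^{1+\kappa}\,\Phi_\Lambda(t). \tag{S9}
$$

To start the iteration, we take $f=|S|^2$ in Eq. (S4). Equation (S3), the inequality $2y_Sy_{S\cup j}\le y_S^2+y_{S\cup j}^2$, and $\sum_jr_{ij}^{-d}\le CK$ give $d\langle f\rangle/ds\le CK\langle f\rangle$. Together with $\|[Z,Y]\|\le2\|\mathcal NY\|$, this yields $\Phi_\Lambda(1/K)\le C$. At most $\lceil\log_2[K(t+2)]\rceil$ doublings now give

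$$
G_\Lambda(t)\le\exp\{C\ln^2[K(t+2)]\}. \tag{S10}
$$

It remains to remove the dependence on $K$. The next two subsections do this and also prove Eq. (9).

### 4. Comparison with a classical epidemic

We now assume $3d/4<\alpha<d$ and fix $\nu>2\eta_0/(1+\eta_0)$. We choose $\eta\in(\eta_0,1)$ such that $\nu'=2\eta/(1+\eta)<\nu$. By the definition of $\eta_0$, we can then choose $\beta\in(d,\,2\alpha-d/2)$ and $\gamma\in(0,1/2)$ such that $\chi=(d+\gamma)/\beta$ satisfies $2^{1-\eta}\chi<1$. In particular, $\gamma<\beta-d$.

Let $\Lambda$ lie in a cube of side $2^K$, $K\ge1$. Let the weights $0<w_i\le1$ obey $w_j\le(1+r_{ij})^\gamma w_i$, and put $f(S)=|S|^3\sum_{i\in S}w_i$. We show that, at time $t$,

$$
\langle f\rangle\le e^{CT^\nu}\Big(\sum_iw_i|\mathbf a_i|^2+2^{-K}\|A\|^2\Big),\qquad T=K^{1-\alpha/d}(t+1). \tag{S11}
$$

*Rates.* We first improve Eq. (S3) by separating the rare large eigenvalues of the local fields. A spectral cutoff is also central to Ref. [14], where the threshold $3d/4$ was found.

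Let $B=\sum_i\mathbf b_i\cdot\boldsymbol\sigma_i\ne0$ and $\mathcal L=[B,\cdot\,]$. The map $\mathcal L$ is self-adjoint and preserves supports. On support $S$, its eigenvalues satisfy $|z|\le2\sum_{i\in S}|\mathbf b_i|$. We take $m=(5d+2)K$ and $\lambda=\sqrt{32m}\,\|B\|$. The inequality $z^2\le\lambda|z|+\lambda^{2-2m}z^{2m}$ gives

$$
\|[B,Y_S]\|^2\le2\lambda\,y_S^2\sum_{i\in S}|\mathbf b_i|+\lambda^{2-2m}\|\mathcal L^mY_S\|^2. \tag{S12}
$$

Hölder's inequality gives $\|\mathcal L^mY\|\le2^m\|B\|_{4m}^m\|A\|_4$. By Eq. (S1), the last term of Eq. (S12), summed over $S$, is therefore at most $3\lambda^22^{-m}\|A\|^2$.

We define

$$
r_0=K^{1/d},\qquad q(r)=r_0^{-d}\min\{(r_0/r)^\alpha,\,(r_0/r)^\beta\}.
$$

For bonds with $r_{ij}\le r_0$, we use Eq. (S3), the Cauchy–Schwarz inequality, and $\sum_{i:\,r_{ij}\le r_0}r_{ij}^{-\alpha}\le Cr_0^{d-\alpha}$. For the shells $\rho<r_{ij}\le2\rho$ with $\rho=r_0,2r_0,\dots$, we use Eq. (S12), where $\lambda\le Cr_0^{d/2}\rho^{-\kappa}$ and $|\mathbf b_i|\le C\rho^{-\alpha}$. We combine the shells by the Cauchy–Schwarz inequality with the geometrically growing weights $(\rho/r_0)^{2\alpha-d/2-\beta}$. The result is

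$$
g_j(S)^2\le C_1r_0^{2(d-\alpha)}\,y_S^2\sum_{i\in S}q(r_{ij})+e_j(S). \tag{S13}
$$

The remainders $e_j(S)\ge0$ satisfy $\sum_Se_j(S)\le Cm2^{-m}\|A\|^2$ for each $j$. Our choice of $m$ then gives $|\Lambda|^4\sum_{j,S}e_j(S)\le C2^{-K}\|A\|^2$.

*Comparison.* Give each bond an independent exponentially distributed passage time with rate $q(r_{ij})$. Let $\xi_u(S)$ be the set of sites reached from $S$ by paths in $\Lambda$ of total passage time at most $u$. This is a Markov process that adds a site $j$ at the rate $\sum_{i\in\xi_u}q(r_{ij})$. We put

$$
f_s(S)=\mathbb E\,f\big(\xi_{b(t-s)}(S)\big),\qquad\omega=\frac{T^{\nu'}}{t+1},\qquad b=\frac{C_1r_0^{2(d-\alpha)}}\omega.
$$

Then $0\le\Delta_jf_s\le|\Lambda|^4$, and the backward Kolmogorov equation reads

$$
\partial_sf_s(S)=-b\sum_{j\notin S}\sum_{i\in S}q(r_{ij})\,\Delta_jf_s(S).
$$

Since $\xi_u(S)=\bigcup_{j\in S}\xi_u(j)$, the sets $\xi_u(S)\setminus\xi_u(S\setminus j)$ are disjoint for different $j\in S$. Removing a subset $I$ from a set $\xi$ lowers $f$ by at most $3|\xi|^2|I|\sum_{i\in\xi}w_i+|\xi|^3\sum_{i\in I}w_i$. Consequently,

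$$
\sum_{j\in S}\Delta_jf_s(S\setminus j)\le4f_s(S).
$$

We insert $2g_j(S)y_{S\cup j}\le g_j(S)^2/\omega+\omega y_{S\cup j}^2$ into Eq. (S4). The main term of Eq. (S13) cancels $\langle\partial_sf_s\rangle$, leaving

$$
\frac{d\langle f_s\rangle}{ds}\le4\omega\langle f_s\rangle+C\omega^{-1}2^{-K}\|A\|^2.
$$

Integration gives, at time $t$ and with $u=bt\le CT^{2-\nu'}$,

$$
\langle f\rangle\le e^{4T^{\nu'}}\Big[\sum_i|\mathbf a_i|^2\,\mathbb Ef(\xi_u(i))+CT^22^{-K}\|A\|^2\Big]. \tag{S14}
$$

*Growth of the epidemic.* This step follows Chatterjee and Dey [10]. We include it to track the weights and the dependence on $K$. Allowing paths in all of $\mathbb Z^d$ only enlarges $\xi_u$. On $\mathbb Z^d$, we define

$$
V(u)=\sum_y(1+|y|/r_0)^\gamma\,\mathbb P[y\in\xi_u(0)].
$$

We use the van den Berg–Kesten inequality [16]: the probability that several events of the form "there is a path between given sites with passage time at most a given value" occur on disjoint sets of bonds is at most the product of their probabilities.

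The fastest paths from $i$ to four sites of $\xi_u(i)$ form a tree. It consists of at most seven bond-disjoint segments, each of passage time at most $u$. Summing over the shapes and vertices of the tree, as in Ref. [17], gives

$$
\mathbb Ef(\xi_u(i))\le Cr_0^\gamma\,w_i\,V(u)^7. \tag{S15}
$$

We have $\sum_{y\ne0}q(|y|)(1+|y|/r_0)^\gamma\le C_2$, uniformly in $K$. Self-avoiding paths of $n$ bonds therefore contribute at most $(C_2u)^n/n!$ to $V(u)$. In particular, $V(u)\le e^{C_2u}$.

Let $u\ge1$ be an integer. Paths of more than $n_0=\lceil2eC_2u\rceil$ bonds contribute at most one to $V(u)$. Any other path to $y$ contains a bond of length at least $|y|/n_0$. For some integer $1\le l\le u$, the parts before and after this bond take times at most $l$ and $u+1-l$. Since $q(r)\le Kr^{-\beta}$, the probability that such a path exists is at most $Q|y|^{-\beta}$, where

$$
Q=Kun_0^\beta\sum_{l=1}^uV(l)V(u+1-l).
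$$

Thus $V(u)\le1+\sum_y(1+|y|)^\gamma\min(1,Q|y|^{-\beta})\le CQ^\chi$.

Let $c_*$ be the maximum of $l^{-\eta}\ln V(l)$ over any range $l=1,\dots,l_{\max}$, and let it be attained at $l=u$. The last bound and the concavity of $l^\eta$ give

$$
c_*\left[u^\eta-2^{1-\eta}\chi\,(u+1)^\eta\right]\le C\ln[(K+1)(u+1)].
$$

For $u$ above a fixed constant, the bracket exceeds $cu^\eta$. For smaller $u$, we use $V(u)\le e^{C_2u}$. In both cases $c_*\le C\ln(K+1)$. Hence $\ln V(u)\le C\ln(K+1)\,(u+1)^\eta$ for all $u\ge0$.

Finally, $(2-\nu')\eta=\nu'$ and $T^{\nu'}\ln(K+1)\le CT^\nu$. Equations (S14) and (S15) therefore give Eq. (S11).

### 5. The macroscopic limit

We keep the assumptions on $\alpha$ and $\nu$, and set $1/\zeta=1/\nu-1+\alpha/d$. Every $\zeta$ allowed in Eq. (9) arises in this way. Now $\Lambda$ is arbitrary.

We show that, for every integer $K\ge C_3(t+1)^\zeta$, there is a partition into cubes of side $2^K$ such that

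$$
\|\mathcal N^{3/2}(Y-Y^{(K)})\|\le C2^{-cK}\|A\|. \tag{S16}
$$

Here $Y=UAU^\dagger$, and $Y^{(K)}$ is evolved with all couplings between different cubes removed.

We shift the dyadic partitions by a common random vector, uniform in $\{0,\dots,2^{k_{\max}}-1\}^d$. We take $k_{\max}>K$ so large that $\Lambda$ lies in a single cube of the top level with probability at least $1/2$. Let $H^{(k)}$ contain only the terms inside the cubes of side $2^k$. It evolves $A$ into $Y^{(k)}=\sum_XY_X$, with $Y_X$ supported in $X$.

For $i\in X$, we choose $w_i=\mathrm{dist}(i,\mathbb Z^d\setminus X)^{-\gamma}$. These weights satisfy the conditions of Sec. B4. They also satisfy $\sum_{j\notin X}r_{ij}^{-2\alpha}\le Cw_i$, and their average over the shift is at most $C2^{-\gamma k}$.

The difference $H^{(k+1)}-H^{(k)}$ contains only bonds between different cubes. By Eqs. (S2) and (S3),

$$
\|[H^{(k+1)}-H^{(k)},Y^{(k)}]\|^2\le C\sum_X\sum_{S\subset X}\|(Y_X)_S\|^2\,|S|\sum_{i\in S}w_i.
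$$

Let $E_k=Y^{(k+1)}-Y^{(k)}$ and $T_k=k^{1-\alpha/d}(t+1)$. Duhamel's formula and Eq. (S11), applied in each cube, give

$$
\mathbb E\|E_k\|^2\le e^{CT_k^\nu}\,2^{-\gamma k}\|A\|^2.
$$

Equation (S11) with $w_i=1$ gives $\|\mathcal N^2E_k\|\le e^{CT_k^\nu}\|A\|$ for every shift. Since $\|\mathcal N^{3/2}E_k\|\le\|E_k\|^{1/4}\|\mathcal N^2E_k\|^{3/4}$, we obtain

$$
\mathbb E\|\mathcal N^{3/2}E_k\|\le e^{CT_k^\nu}\,2^{-\gamma k/8}\|A\|.
$$

For $k\ge C_3(t+1)^\zeta$, we have $T_k^\nu\le C_3^{-\nu/\zeta}k$. If $C_3$ is large enough, the last bound is at most $2^{-\gamma k/16}\|A\|$. We sum over $K\le k<k_{\max}$. Among the shifts that place $\Lambda$ in a single top-level cube, at least one makes the sum no larger than twice its unconditional mean. This proves Eq. (S16).

Equations (S2), (S5) and (S16) now give

$$
G(t)\le C+\sqrt2\max_{\Lambda'}G_{\Lambda'}(t), \tag{S17}
$$

where $\Lambda'$ runs over subsets of a cube of side $2^K$, with $K=\lceil C_3(t+1)^\zeta\rceil$.

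*Proof of Eq. (9).* Equation (S5) gives $G_{\Lambda'}\le C2^{3dK/2}$, which yields the bound on $G$. For the light cone, we apply Eq. (S16) to the traceless part of $O_i$, with $K=\lfloor\log_2R\rfloor$. Then $Y^{(K)}$ commutes with $O_j$. The commutator is therefore at most $C2^{-cK}$ as long as $C_3(t+1)^\zeta\le K$.

*Proof of Eq. (5).* A Hamiltonian satisfying (1) with $\alpha=d$ also satisfies it with $\alpha=0.9d$, for which $\zeta=1$ is allowed. Equation (S16) thus holds with $K=\lceil C_3(t+1)\rceil$. The Hamiltonians inside the cubes still have $\alpha=d$, so we may insert Eq. (S10) into Eq. (S17). This gives Eq. (5).

*Lower bound in Eq. (7).* By Eqs. (5) and (S6), the commutator defining $t_*(R)$ is at most $e^{C\ln^2(t+2)}(\ln R/R)^{d/2}$. For large $R$, it can reach $1/2$ only if $\ln^2(t+2)\ge c\ln R$.

## C. A system attaining the bound

### 1. Construction

We build a Hamiltonian with $\alpha=d$ whose operator growth is an epidemic. We then use the hierarchical path construction familiar from long-range percolation [9,10,18].

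For an integer $n\ge1$, put

$$
m=2^{dn},\qquad L_0=8m^2(n+1),\qquad L=(2^n-1)L_0.
$$

A *cell* is the smallest cube containing $n_c\ge2(L+1)$ spins. In each cell, $L+1$ spins are *targets*, numbered $1,\dots,L+1$. The remaining spins, at least half of the total, are *seeds*. A block of level $0$ is a cell, and a block of level $l$ is a cube of $m$ blocks of level $l-1$. The system is one block of level $n$, or any number of uncoupled copies of it.

The evolution consists of steps $s=1,\dots,L+1$, each assigned a level. The *sources* at step $s$ are the seeds and the targets with numbers below $s$. During a step of level $l$, each source $i$ is coupled to each target $j$ of number $s$ in the same level-$l$ block by

$$
\pm\,\frac{\sigma_i^z\sigma_j^x}{m^ln_c}.
$$

These terms commute and satisfy (1). For now, their signs are independent and uniformly random.

The levels of the first $L$ steps follow a schedule $\mathcal P_n$. The schedule $\mathcal P_0$ is empty, and $\mathcal P_l$ consists of $\mathcal P_{l-1}$, then $L_0$ steps of level $l$, then $\mathcal P_{l-1}$ again. Each of these steps lasts $n_c/4$, so each bond accumulates an angle $\theta_{ij}=\pm\theta$ with $\theta=1/(4m^l)$. The last step has level $0$ and lasts $\pi n_c/8$, so that $\theta=\pi/8$.

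The total duration is at most $e^{C_4n}$. Given $\tau$, we take $n=\lfloor\ln\tau/C_4\rfloor$ and set $H=0$ for the remaining time. The number of cells is then $m^n=2^{dn^2}\ge e^{c\ln^2\tau}$.

### 2. Growth of a single spin operator

Before step $s$, the evolved operator $\sigma^x$ of a seed has the form $\sum_I\sigma_I^x\,\psi_I$. Here $I$ is a set of sources, $\sigma_I^x=\prod_{i\in I}\sigma_i^x$, and $\psi_I$ is a function of the operators $\sigma^z$ of the sources. This holds by induction, because step $s$ multiplies each term by

$$
\prod_j(\cos\phi_j+i\sigma_j^x\sin\phi_j),\qquad\phi_j=2\sum_{i\in I}\theta_{ij}\sigma_i^z,
$$

where $j$ runs over the targets of number $s$. The set $I$ consists of the sites carrying $\sigma^x$ or $\sigma^y$, and its weight is $\|\psi_I\|^2$.

The signs are independent for different targets and different steps. After averaging over them, the weights are the probabilities of a Markov chain. Each target joins $I$ independently with probability

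$$
\mathbb E\sin^2\phi_j=\tfrac12\left(1-\cos^k4\theta\right),
$$

where $k$ is the number of sites of $I$ in its block. This probability does not depend on the values of the $\sigma_i^z$.

We call a cell *infected* if it meets $I$. Suppose that a block of level $l\ge1$ contains $k'$ infected cells. Then $k'\le\min(k,m^l)$, and $\cos z\le e^{-z^2/2}$ for $0\le z\le1$ shows that the above probability is at least $k'p_l$, where $p_l=1/(8m^{2l})$. The infected cells therefore dominate the following process. At each step of level $l$, every ordered pair of cells in a common level-$l$ block carries an arrow independently with probability $p_l$. Infection follows the arrows and is never lost.

Let $\varepsilon_l$ be the largest probability, over two cells of a level-$l$ block, that $\mathcal P_l$ fails to carry the infection from the first to the second. Then $\varepsilon_0=0$.

Success is guaranteed by three events. The middle $L_0$ steps contain an arrow from the sub-block of the first cell to that of the second. The first copy of $\mathcal P_{l-1}$ connects the first cell to the tail of this arrow. The second copy connects its head to the second cell. The arrow can be selected using the middle steps only, which are independent of both copies. Hence

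$$
\varepsilon_l\le2\varepsilon_{l-1}+(1-p_l)^{L_0m^{2(l-1)}}\le2\varepsilon_{l-1}+e^{-(n+1)},
$$

and $\varepsilon_n\le2^ne^{-(n+1)}<1/2$. Every cell is thus infected with probability at least $1/2$.

### 3. Echo and light cone

The mean number of infected cells is at least $m^n/2$, and the number never exceeds $m^n$. Therefore $|I|\ge m^n/4$ with probability at least $1/3$.

For the operator evolved from a seed, $I$ contains that seed and no other. For the operator evolved from a target, $I$ contains no seed. The strings contributed by a seed to $UM_xU^\dagger$ thus do not interfere with any other contribution. For some fixed choice of signs, a fraction of at least $1/6$ of the weight of $UM_xU^\dagger$ consequently has $|I|\ge m^n/4$.

Averaging over the random $z$-rotations multiplies a string by $(\sin\delta/\delta)^{|I|}\le e^{-\delta^2|I|/6}$. It follows that

$$
1-\overline{F(\tau)}\ge\tfrac16\left(1-e^{-\delta^2m^n/24}\right),
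$$

which proves Eq. (6).

In the last step, the final target $j$ of an infected cell joins $I$ with probability $1/2$. Take a seed $i$ and a final target $j$ in opposite corner cells. For some choice of signs, the weight of the sets $I\ni j$ is at least $1/4$, so $\|[U\sigma_i^xU^\dagger,\sigma_j^z]\|\ge1$. The distance is at least $2^{n^2}-1$ and the time is at most $e^{C_4n}$. This proves the upper bound in Eq. (7).

## D. NMR Loschmidt echo experiments

### 1. Previous experiments

The second moment of the multiple-quantum coherence distribution, commonly used to measure the number of correlated spins [8], is at most $G(t)^2/4$. Within the dipolar model, exponential growth such as that reported in Ref. [6] must therefore be transient. We have not optimized the constants, and our results do not contradict an exponential fit over a finite time window.

### 2. Proposed experiments

Reference [3] proposed measuring the time $\tau_c(\delta)$ at which the echo falls to a fixed level. Exponential sensitivity would give $\tau_c\sim\ln(1/\delta)$. If $\delta$ bounds all reversal errors and is small, Eqs. (4) and (5) instead give

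$$
\tau_c\ge\exp\left[c\sqrt{\ln(1/\delta)}\right].
$$

The logarithmic law is thus excluded as $\delta\to0$. For a static dipolar solid, what remains to be tested is whether $\ln\tau_c$ grows as $\ln(1/\delta)$, following Ref. [3], or only as its square root, following Ref. [8].
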